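\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Tent space boundedness under H\"ormander conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the exponents for which singular integrals with $L^s$-H\"ormander kernels are bounded, or of weak type, on the tent spaces $T^q_r$. This includes $q=1$ and the critical exponents, where we find optimal Lorentz estimates. The classical H\"ormander condition is not sufficient for any $q\ne r$. For operators commuting with translations, tent space estimates are equivalent to $\ell^r$-valued estimates, with the same constant. The exact range on amalgam spaces follows.
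\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equip $\R^{n+1}_+=\R^n\times(0,\infty)$ with $d\mu=dy\,dt/t$. The conical and vertical functionals of exponent $0<r<\infty$ are
$$
\cA_rF(x):=\Big(\iint_{|x-y|<t}|F(y,t)|^r\,\frac{d\mu}{t^n}\Big)^{\frac1r},
\qquad
\cV_rF(x):=\Big(\int_0^\infty|F(x,t)|^r\,\frac{dt}{t}\Big)^{\frac1r}.
$$
We write $\|\cdot\|_{q,u}$ for the quasi-norm of the Lorentz space $L^{q,u}(\R^n)$ and put $\|F\|_{T^{q,u}_r}:=\|\cA_rF\|_{q,u}$. Then $T^q_r=T^{q,q}_r$ is the tent space of \cite{CMS}, $wT^q_r=T^{q,\infty}_r$ is its weak version, and $T^r_r=L^r(\mu)$.

An operator on $\R^n$ acts on functions on the half-space by freezing $t$. Auscher and Prisuelos-Arribas \cite[Theorem 2.2]{AP} proved that Calder\'on-Zygmund operators are then bounded on $T^q_r$ for $1<q,r<\infty$. They also showed that these operators map $T^1_r$ to $wT^1_r$, and an atomic subspace $\fT^1_r$ to $T^1_r$. Their kernels satisfy the pointwise size and H\"older estimates. Martell and Portal \cite{MP} later obtained the strong type for every operator with $A_p$ weighted bounds, and the weak type for every operator controlled by the maximal function in the sense of Coifman and Fefferman. The recent domination theory of \cite{AHLR} leaves aside operators acting at fixed $t$.

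In Lebesgue spaces the pointwise estimates can be replaced by H\"ormander's integral condition. The same is true for the norms $\|\cV_rF\|_q$, by \cite{BCP}. We want to know what survives for the conical norms. For a cube $Q$ let $C_j(Q):=3^{j+1}Q\setminus3^jQ$. Given $1\le s,\sigma<\infty$, consider the conditions
\begin{align}
\sum_{j\ge1}|3^jQ|^{\frac1{s'}}\|K(\cdot,y)-K(\cdot,y')\|_{L^s(C_j(Q))}&\le C\quad\text{for a.e. }y,y'\in Q,\label{Hy}\\
\sum_{j\ge1}|3^jQ|^{\frac1{\sigma'}}\|K(x,\cdot)-K(x',\cdot)\|_{L^\sigma(C_j(Q))}&\le C\quad\text{for a.e. }x,x'\in Q,\label{Hx}
\end{align}
with $C$ independent of $Q$. They go back to \cite{KW} and \cite{RRT}. For $s=\sigma=1$ they are H\"ormander's conditions, they become stronger as the exponents increase, and the kernels of \cite{AP} satisfy all of them. The answer depends on the number
\begin{equation}\label{kappa}
\kappa=\kappa_{s,\sigma}(q,r):=\frac{s}{\max(q,r)}+\sigma\Big(1-\frac1{\min(q,r)}\Big).
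\end{equation}

Let us first see what weights give. For $\sigma>1$, condition \eqref{Hx} yields $L^p(w)$ bounds for $p>\sigma'$ and $w\in A_{p/\sigma'}$, so \cite{MP} applies when $q,r>\sigma'$. Duality and complex interpolation then lead to the open region $\kappa>1$, and we claim no novelty for that region. This argument does not say whether the restriction is needed. Off the diagonal $q=r$, it does not reach $\kappa=1$. It does not reach $q=1$ either, since the Coifman-Fefferman inequality fails for such kernels \cite{MPT}.

We settle these three points. The estimates at $q=1$ hold exactly when $r\le s$. For $\kappa<1$ even the weak type fails. For $\kappa=1$ there is an optimal Lorentz estimate, which decides both the strong and the weak type. In particular, the theorem of \cite{AP} is false under H\"ormander's condition alone. It remains true for convolution kernels, because a translation invariant operator always has the same conical and vertical bounds.

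At $q=1$ we use a Calder\'on-Zygmund decomposition in tent spaces; related decompositions are due to Huang \cite{Huang}. The critical case is the hardest. We interpolate between an atomic estimate in $T^1_s$ and a sharp function estimate corresponding to $r=\infty$. Interpolation with the atomic tent spaces was suggested at the end of \cite{AP}. Our analytic families are modelled on those used for Hardy spaces \cite{JJ} and on the factorization of tent spaces \cite{CV}. The two ends are joined by the idea behind Wolff's reiteration theorem \cite{Wolff}.

\section{Main results}

We write $F_t=F(\cdot,t)$ and $(\cT F)_t=\cT(F_t)$. A \emph{step function} is a finite sum $\sum_if_i(y)\one_{I_i}(t)$, where $f_i\in L^\infty_c(\R^n)$ and the $I_i$ are disjoint intervals with compact closure in $(0,\infty)$.

Let $\cH(s,\sigma)$ be the class of bounded linear operators $\cT$ on $L^2(\R^n)$ such that
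$$
\cT f(x)=\int K(x,y)f(y)\,dy\qquad\text{for }f\in L^\infty_c\text{ and a.e. }x\notin\operatorname{supp}f,
$$
where $K$ is locally integrable off the diagonal and satisfies \eqref{Hy} and \eqref{Hx}. No size condition is imposed. By the classical theory, $\cT$ is bounded on $L^r(\R^n)$, hence on $T^r_r$, for $1<r<\infty$. The notation $\cT:X\to Y$ means that $\|\cT F\|_Y\lesssim\|F\|_X$ on $X\cap T^r_r$. When $X=T^q_r$, it suffices to check this on step functions, by density and Fatou's lemma.

Following \cite{AP}, a $\fT^1_r$ atom is a function $A$ supported in the tent $\{(y,t):B(y,t)\subset B\}$ over a ball $B$, with $\|A\|_{L^r(\mu)}\le|B|^{-1/r'}$ and $\int A_t=0$ for a.e.\ $t$. The space $\fT^1_r\subset T^1_r$ consists of the sums $\sum\lambda_iA_i$ with $\sum|\lambda_i|<\infty$. Its norm is the infimum of $\sum|\lambda_i|$.

\begin{theorem}\label{thm:main}
Let $1\le s,\sigma<\infty$ and $\cT\in\cH(s,\sigma)$. For $1<q,r<\infty$ and $\kappa$ as in \eqref{kappa},
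\begin{enumerate}
\item[$(a)$] $\cT:T^1_r\to wT^1_r$, if $r\le s$;
\item[$(b)$] $\cT:\fT^1_r\to T^1_r$, if $r\le s$;
\item[$(c)$] if $\kappa=1$, then $\cT:T^q_r\to T^{q,r/s}_r$ for $q\le r$, and $\cT:T^{q,q/s}_r\to T^q_r$ for $q\ge r$;
\item[$(d)$] $\cT:T^q_r\to T^q_r$, if $\kappa>1$.
\end{enumerate}
\end{theorem}

A single operator shows that all of this is sharp, even if the size condition is added.

\begin{theorem}\label{thm:sharp}
Let $1\le s,\sigma<\infty$. There is $\cT\in\cH(s,\sigma)$, bounded on $L^p(\R^n)$ for all $1\le p\le\infty$ and with $0\le K(x,y)\lesssim|x-y|^{-n}$, such that for all $1<q,r<\infty$ the following estimates fail:
\begin{enumerate}
\item[$(a)$] $\cT:\fT^1_r\to wT^1_r$, if $r>s$;
\item[$(b)$] $\cT:T^q_r\to wT^q_r$, if $\kappa<1$;
\item[$(c)$] $\cT:T^q_r\to T^{q,u}_r$, if $\kappa=1$, $q\le r$ and $u<r/s$;
\item[$(d)$] $\cT:T^{q,v}_r\to wT^q_r$, if $\kappa=1$, $q\ge r$ and $q/s<v<\infty$.
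\end{enumerate}
\end{theorem}

If $\kappa=1$ and $q\le r$, then $s/r=1-\sigma/q'$. So $r/s\ge q$, with equality exactly when $\sigma=1$. The two theorems therefore give the following list.

\begin{corollary}\label{cor:range}
Let $1\le s,\sigma<\infty$ and $1<q,r<\infty$.
\begin{enumerate}
\item[$(a)$] Every $\cT\in\cH(s,\sigma)$ is bounded on $T^q_r$ if and only if
$$
\kappa>1,\quad\text{or}\quad(\kappa=1,\ q\le r,\ \sigma=1),\quad\text{or}\quad(\kappa=1,\ q\ge r,\ s=1).
$$
\item[$(b)$] Every $\cT\in\cH(s,\sigma)$ maps $T^q_r$ to $wT^q_r$ if and only if
$$
\kappa>1,\quad\text{or}\quad(\kappa=1,\ q\le r),\quad\text{or}\quad(\kappa=1,\ s=1).
$$
\item[$(c)$] Every $\cT\in\cH(s,\sigma)$ maps $T^1_r$ to $wT^1_r$ if and only if $r\le s$. The same holds for $\fT^1_r\to T^1_r$.
\end{enumerate}
\end{corollary}

For $s=\sigma>1$ the range in $(a)$ is $|1/q-1/r|<1/s'$. For $s=\sigma=1$ it is the diagonal $q=r$. In that case the operator of Theorem \ref{thm:sharp} has $L^2$ off-diagonal decay of order $n/2$, by the size of its kernel, yet it is unbounded on $T^q_2$ for every $q\in(1,\infty)$ other than $2$. This confirms a doubt expressed in the introduction of \cite{AP}. On the other hand, taking $s$ large recovers \cite[Theorem 2.2 $(a)$, $(b)$]{AP} with no size condition and with only H\"ormander's condition in $x$.

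Translation invariant operators can be characterized individually. No linearity is needed.

\begin{theorem}\label{thm:transfer}
Let $\cT$ map $L^\infty_c(\R^n)$ into the measurable functions, commute with translations, and satisfy $\cT0=0$. For $0<p,q,r<\infty$, $0<u\le\infty$ and $C>0$, the following are equivalent:
\begin{enumerate}
\item[$(a)$] $\|\cT F\|_{T^{q,u}_r}\le C\|F\|_{T^p_r}$ for all step functions $F$;
\item[$(b)$] $\|(\sum_i|\cT f_i|^r)^{1/r}\|_{q,u}\le C\|(\sum_i|f_i|^r)^{1/r}\|_p$ for all finite families in $L^\infty_c$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conv}
Let $1<q,r<\infty$.
\begin{enumerate}
\item[$(a)$] A convolution operator in $\cH(1,1)$ is bounded on $T^q_r$ and maps $T^1_r$ to $wT^1_r$.
\item[$(b)$] A Fourier multiplier is bounded on $T^q_2$ if and only if it is bounded on $L^q(\R^n)$, and the two norms are equal.
\item[$(c)$] The centered Hardy-Littlewood maximal operator $\cM$ is bounded on $T^q_r$ with a constant independent of $n$.
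\end{enumerate}
\end{corollary}

Indeed, the corresponding $\ell^r$-valued inequalities are known. They are the theorem of Benedek, Calder\'on and Panzone, the Marcinkiewicz-Zygmund theorem (see \cite[Chapter V]{GR} for both), and \cite[Theorem 1]{DK}.

\section{Dyadic cubes}

Fix a dyadic system which contains $[0,1)^n$ and in which every bounded set lies in some cube. For a dyadic cube $Q$, put
$$
W_Q:=Q\times(\ell(Q)/2,\ell(Q)],\qquad R_Q:=Q\times(0,\ell(Q)].
$$
For $1\le r<\infty$ define
$$
\cS_rF:=\Big(\sum_Qc_Q\one_Q\Big)^{\frac1r},\qquad c_Q:=\frac1{|Q|}\int_{W_Q}|F|^r\,d\mu,
$$
so that $\|\cS_rF\|_r=\|F\|_{L^r(\mu)}$. We also attach to $F$ the function $w$ on $\R^{n+1}_+$ given by
\begin{equation}\label{w}
w:=\Big(\sum_{P\supseteq Q}c_P\Big)^{\frac1r}\quad\text{on }W_Q.
\end{equation}
Note that $w_t\le\cS_rF$ for every $t$.

Averages are written $\av f_Q$. We set $\cM_pf=(\cM|f|^p)^{1/p}$ and $\cM_\infty f=\|f\|_\infty$. By the Fefferman-Stein inequality \cite{FS} and real interpolation, for $1<p,m<\infty$ and $0<u\le\infty$,
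\begin{equation}\label{FS}
\Big\|\Big(\sum_i(\cM f_i)^m\Big)^{\frac1m}\Big\|_{p,u}\lesssim\Big\|\Big(\sum_i|f_i|^m\Big)^{\frac1m}\Big\|_{p,u}.
\end{equation}
The next facts are essentially standard (compare \cite{CMS}, \cite{FJ}, \cite{AHM}). We give proofs because we need Lorentz exponents.

\begin{lemma}\label{lem:dyadic}\
\begin{enumerate}
\item[$(a)$] $\|\cS_rF\|_{q,u}\sim\|F\|_{T^{q,u}_r}$ for $1\le q,r<\infty$ and $0<u\le\infty$.
\item[$(b)$] For $1<q,r<\infty$ and $1\le u\le\infty$, we have $\int|FG|\,d\mu\lesssim\|\cS_rF\|_{q,u}\|\cS_{r'}G\|_{q',u'}$. Moreover $\|\cS_rF\|_{q,u}\lesssim\sup|\int FG\,d\mu|$, where $G$ runs over the bounded compactly supported functions with $\|\cS_{r'}G\|_{q',u'}\le1$.
\item[$(c)$] Let $1<r<\infty$. A sublinear operator mapping $T^{p}_r$ to $wT^{p}_r$ for two values of $p\in[1,\infty)$ is bounded on $T^{q,u}_r$ for $q$ strictly between them and $1\le u<\infty$. In particular, $\cM$ is bounded on $T^{q,u}_r$ for $1<q<\infty$.
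\item[$(d)$] $\|\cV_rF\|_1\lesssim\|\cS_rF\|_1$ for $1<r<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Cut $Q$ into a fixed number of equal cubes of diameter less than $\ell(Q)/2$. Let $Q'$ be one of them which carries the largest part of the integral defining $c_Q$. Up to constants, both $(\cA_rF)^r$ and $(\cS_rF)^r$ lie between $\sum c_Q\one_{Q'}$ and $\sum c_Q\one_{3Q}$. Since $\one_{3Q}\lesssim\cM\one_{Q'}$, it suffices to apply \eqref{FS} in $L^{2q,2u}$, with $m=2r$, to the functions $c_Q^{1/(2r)}\one_{Q'}$.

$(b)$ H\"older's inequality gives $\int|FG|\,d\mu\le\int\cS_rF\,\cS_{r'}G\,dx$, and the first claim follows. For the second we may truncate $F$ and assume that it is bounded with compact support. Given a bounded $\varphi\ge0$, let $\psi=\varphi\,(\cS_rF)^{1-r}\one_{\{\cS_rF>0\}}$, and let $G=\overline{\sgn F}\,|F|^{r-1}\av\psi_Q$ on $W_Q$. Then $\int FG\,d\mu=\int\varphi\,\cS_rF$, while
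$$
(\cS_{r'}G)^{r'}\lesssim\sum_Q\big(\cM(c_Q^{1/r'}\psi\one_Q)\big)^{r'},\qquad\sum_Qc_Q\psi^{r'}\one_Q\le\varphi^{r'}.
$$
So $\|\cS_{r'}G\|_{q',u'}\lesssim\|\varphi\|_{q',u'}$ by \eqref{FS}. Take the supremum over $\varphi$.

$(c)$ For $\lambda>0$, the definition \eqref{w} gives
\begin{equation}\label{split}
\cS_r(F\one_{\{w\le\lambda\}})\le\min(\lambda,\cS_rF),\qquad
\cS_r(F\one_{\{w>\lambda\}})\le\one_{\{\cS_rF>\lambda\}}\cS_rF.
\end{equation}
This is the splitting on which the Marcinkiewicz interpolation theorem rests, so its proof applies. For $\cM$, use its boundedness on $T^p_r$ for $1<p<\infty$ \cite[Theorem 2.1]{AP}.

$(d)$ If $\cS_rF(x)\le\lambda$, then $w(x,t)\le\lambda$ for all $t$. By \eqref{split} and Chebyshev's inequality,
$$
|\{\cV_rF>\lambda\}|\le|\{\cS_rF>\lambda\}|+\lambda^{-r}\int\min(\lambda,\cS_rF)^r\,dx.
$$
Integrate in $\lambda$.
\end{proof}

Part $(a)$ will be used without mention. For a family $\cQ$ of disjoint dyadic cubes, let $E_\cQ F(y,t):=\av{F_t}_Q$ if $(y,t)\in R_Q$ with $Q\in\cQ$, and let $E_\cQ F:=F$ elsewhere.

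\begin{lemma}\label{lem:av}
We have $\cS_r(E_\cQ F)\le\av{\cS_rF}_Q$ on each $Q\in\cQ$, and $\cS_r(E_\cQ F)=\cS_rF$ outside these cubes.
\end{lemma}

\begin{proof}
For $(x,t)\in W_P$ let $\phi(x,t)=\av{|F_t|^r}_P^{1/r}$, so that $\cS_rF=\cV_r\phi$. Let $\tilde\phi$ be the same function for $E_\cQ F$. Outside $\bigcup_{Q\in\cQ}R_Q$ we have $\tilde\phi=\phi$, which gives the second claim.

Let $x\in Q\in\cQ$. If $t>\ell(Q)$, then $\phi_t$ is constant on $Q$. If $t\le\ell(Q)$, then $\tilde\phi(x,t)=|\av{F_t}_Q|\le\av{\phi_t}_Q$ by Jensen's inequality. So $\tilde\phi(x,t)\le\av{\phi_t}_Q$ for all $t$, and Minkowski's inequality gives the first claim.
\end{proof}

Finally we recall the Calder\'on-Zygmund decomposition at all heights. Let $f\ne0$ be bounded and supported in a dyadic cube $Q$, and let $m$ be the integer with $2^m<\av{|f|}_Q\le2^{m+1}$. For $k\ge m$, let $\cQ_k(f)$ be the family of maximal dyadic $P\subseteq Q$ with $\av{|f|}_P>2^k$, and let $\Omega_k(f)$ be its union. Thus $\cQ_m(f)=\{Q\}$, and $\av{|f|}_P\le2^{n+k}$ for $P\in\cQ_k(f)$. For every $\beta>0$,
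\begin{equation}\label{levels}
\sum_{k\ge m}2^{k\beta}\one_{\Omega_k(f)}\lesssim(\cM f)^\beta.
\end{equation}
Put $g_m=0$. For $k>m$, let $g_k$ be obtained from $f$ by averaging over each cube of $\cQ_k(f)$. With $d_k:=g_{k+1}-g_k$, we get a finite decomposition
\begin{equation}\label{CZ}
f=\sum_{k\ge m}d_k,\qquad|d_k|\lesssim2^k\one_{\Omega_k(f)},\qquad\int_Pd_k=0\quad(P\in\cQ_k(f),\ k>m).
\end{equation}
In particular $\int d_m=\int f$.

\section{Singular integrals}

In this section $\cT\in\cH(s,\sigma)$. Its transpose $\cT'$ belongs to $\cH(\sigma,s)$, and
\begin{equation}\label{sym}
\kappa_{\sigma,s}(q',r')=\kappa_{s,\sigma}(q,r).
\end{equation}
If $H$ vanishes for $t>\ell$ and $E$ is a union of dyadic cubes of side $\ell$, H\"older's inequality gives
\begin{equation}\label{local}
\int_E\cS_rH\,dx\le|E|^{\frac1{r'}}\|H\|_{L^r(E\times(0,\infty),\mu)}.
\end{equation}

\begin{lemma}\label{lem:tail}
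Let $1\le r\le s$, and let $A$ be a step function supported in $R_Q$ with $\int A_t=0$ for all $t$. Then
$$
\int_{\R^n\setminus3Q}\cS_r(\cT A)\,dx\lesssim\int_Q\cV_rA\,dy\le|Q|^{\frac1{r'}}\|A\|_{L^r(\mu)}.
$$
\end{lemma}

\begin{proof}
For a.e.\ $x\notin3Q$,
$$
\cT A(x,t)=\frac1{|Q|}\int_Q\int_Q\big(K(x,y)-K(x,y')\big)A(y,t)\,dy\,dy'.
$$
The set $C_j(Q)$ is a union of dyadic cubes of side $\ell(Q)$. By \eqref{local} and Minkowski's inequality,
$$
\int_{C_j(Q)}\cS_r(\cT A)\le\frac{|C_j(Q)|^{\frac1{r'}}}{|Q|}\int_Q\int_Q\|K(\cdot,y)-K(\cdot,y')\|_{L^r(C_j(Q))}\cV_rA(y)\,dy\,dy'.
$$
Sum over $j$ using \eqref{Hy}, which also holds with $r$ in place of $s$. The second inequality of the lemma is H\"older's.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, part $(a)$}
Let $F$ be a step function and $\lambda>0$. Let $\cQ$ be the finite family of maximal dyadic cubes with $\av{\cS_rF}_Q>\lambda$. Write
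$$
F=G+\sum_{Q\in\cQ}B_Q,\qquad G=E_\cQ F,\qquad B_Q=(F-G)\one_{R_Q}.
$$
By Lemma \ref{lem:av}, $\cS_rG\le2^n\lambda$ and $\|\cS_rG\|_1\le\|\cS_rF\|_1$. As $\cT$ is bounded on $L^r(\mu)$,
$$
|\{\cS_r(\cT G)>\lambda/2\}|\lesssim\lambda^{-r}\|\cS_rG\|_r^r\lesssim\lambda^{-1}\|\cS_rF\|_1.
$$
The set $\Omega^*=\bigcup_{Q\in\cQ}3Q$ has measure at most $3^n\lambda^{-1}\|\cS_rF\|_1$. Finally, Lemma \ref{lem:tail}, Minkowski's inequality and Lemma \ref{lem:dyadic} $(d)$ give
$$
\int_{\R^n\setminus\Omega^*}\cS_r(\cT(F-G))\lesssim\sum_{Q\in\cQ}\int_Q\cV_rB_Q\le2\|\cV_rF\|_1\lesssim\|\cS_rF\|_1.
$$
Chebyshev's inequality completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:main}, part $(b)$}
Let $A$ be an atom associated with a ball $B$. After translating the dyadic system, which changes no constant, $A$ is supported in some $R_Q$ with $|Q|\sim|B|$. Lemma \ref{lem:tail} extends to $A$ by approximation in $L^r(\mu)$. Together with \eqref{local} for $E=3Q$, it gives $\|\cT A\|_{T^1_r}\lesssim1$.

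An atomic series $F=\sum\lambda_iA_i$ converges in $T^1_r$. By part $(a)$, $\sum\lambda_i\cT A_i$ converges to $\cT F$ in $wT^1_r$. This series also converges absolutely in $T^1_r$, so $\|\cT F\|_{T^1_r}\lesssim\sum|\lambda_i|$.\qed

\subsection{Proof of Theorem \ref{thm:main}, part $(c)$}
Suppose that $\kappa=1$ and $q\ge r$. Then $q/s$ and $r'/\sigma$ are conjugate exponents. By \eqref{sym} and Lemma \ref{lem:dyadic} $(b)$, the second estimate in $(c)$ follows from the first one applied to $\cT'$. So we assume $q\le r$. If $s=\sigma=1$, then $q=r$ and there is nothing to prove, so we exclude this case.

Define the affine functions of a complex variable $z$
$$
\frac1{q_z}:=1-\frac{1-z}{\sigma},\qquad\frac1{r_z}:=\frac zs.
$$
The pairs to be treated are $(q_\theta,r_\theta)$ with $0<\theta<1$. They satisfy $1<q_\theta<r_\theta<\infty$ and $r_\theta/s=1/\theta$. The two ends are $(q_0,r_0)=(\sigma',\infty)$ and $(q_1,r_1)=(1,s)$.

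Let $U=Q_0\times(\varepsilon,\ell(Q_0)]$, where $Q_0$ is dyadic and $\varepsilon<\ell(Q_0)$ is a power of $2$. Let $\cN(\theta)$ be the least constant such that
$$
\|\cS_{r_\theta}(\one_U\cT F)\|_{q_\theta,1/\theta}\le\cN(\theta)\,\|\cS_{r_\theta}F\|_{q_\theta}
$$
for all step functions $F$ supported in $U$. The set $U$ is a finite union of boxes $W_Q$. Hence, on functions supported in $U$, both quasi-norms are equivalent to the norm of $L^{r_\theta}(\mu)$. It follows that $\cN(\theta)<\infty$, and that it suffices to test functions taking finitely many values.

Fix $0<a<b<1$. We shall prove, with constants independent of $U$, that
\begin{equation}\label{two}
\cN(b)\lesssim\cN(a)^{\frac{1-b}{1-a}}\qquad\text{and}\qquad\cN(a)\lesssim\cN(b)^{\frac ab}.
\end{equation}
Both powers are less than $1$, so \eqref{two} gives $\cN(a)\lesssim1$. Since $a$ is arbitrary, part $(c)$ follows by letting $U$ increase to $\R^{n+1}_+$.

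We use the following form of the three lines theorem \cite[Lemma 4.3.2]{BL}. Let $\theta=(1-\eta)\theta_0+\eta\theta_1$, with $\theta_0<\theta_1$ and $0<\eta<1$. There are probability measures $\nu_0,\nu_1$ on $\R$ such that
\begin{equation}\label{lines}
|\Phi(\theta)|\le\Big(\int|\Phi(\theta_0+i\tau)|\,d\nu_0(\tau)\Big)^{1-\eta}\Big(\int|\Phi(\theta_1+i\tau)|\,d\nu_1(\tau)\Big)^{\eta}
\end{equation}
for every finite sum $\Phi(z)=\sum e^{\alpha_jz}v_j$, where the $\alpha_j$ are real and the $v_j$ lie in a space with a seminorm $|\cdot|$.

\medskip
\noindent\emph{Step 1: the first inequality in \eqref{two}.}
Write $(q,r)=(q_b,r_b)$. Let $F$ be a step function supported in $U$ such that $h:=\cS_rF$ satisfies $\|h\|_q=1$. Form the families $\cQ_k=\cQ_k(h)$, $k\ge m$, relative to $Q_0$. They are finite, as $h$ is constant on small dyadic cubes. Put $G_m=0$, $G_k=E_{\cQ_k}F$ for $k>m$, and
$$
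A_{k,Q}:=2^{-k}(G_{k+1}-G_k)\one_{R_Q},\qquad Q\in\cQ_k.
$$
Then $F=\sum_k2^k\sum_{Q\in\cQ_k}A_{k,Q}$, a finite sum of step functions supported in $U$. Lemma \ref{lem:av} gives $\cS_rG_k\lesssim2^k$, so
\begin{equation}\label{size}
\int|A_{k,Q}|^r\,d\mu\lesssim|Q|.
\end{equation}
If $k>m$, every slice of $A_{k,Q}$ has integral zero. Indeed, for $t\le\ell(Q)$ both $(G_k)_t$ and $(G_{k+1})_t$ have the same integral over $Q$ as $F_t$.

We need complex powers which preserve cancellation. For $f$ supported in $Q$ and decomposed as in \eqref{CZ}, and for $\operatorname{Re}\zeta>0$, let
$$
f^{[\zeta]}:=\sum_l2^{l(\zeta-1)}d_l,
$$
with $0^{[\zeta]}=0$. Then $f^{[1]}=f$, and $f^{[\zeta]}$ has integral zero whenever $f$ does. If $p\ge1$ and $p\operatorname{Re}\zeta=r$, we claim that
\begin{equation}\label{power}
\|f^{[\zeta]}\|_p^p+\|\cT f^{[\zeta]}\|_{L^p(3Q)}^p\lesssim\|f\|_r^r,
\end{equation}
uniformly in $\operatorname{Im}\zeta$. By \eqref{levels} we have $|f^{[\zeta]}|^p\lesssim(\cM f)^r$. This bounds the first term, and also the second if $p>1$. For $p=1$ and $P\in\cQ_l(f)$ we have $\|\cT(d_l\one_P)\|_{L^1(3Q)}\lesssim2^l|P|$. On $3P$ this follows from the $L^2$ bound. Outside $3P$, which matters only if $P\ne Q$, it follows from cancellation and \eqref{Hy}. The second term is thus controlled by $\sum_l2^{lr}|\Omega_l(f)|\lesssim\|f\|_r^r$, which proves \eqref{power}.

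For $A=A_{k,Q}$ define $A^z$ by $(A^z)_t=(A_t)^{[z/b]}$, the decomposition being relative to $Q$. Set
$$
F^z:=\sum_k2^{kq/q_z}\sum_{Q\in\cQ_k}A_{k,Q}^z,\qquad a\le\operatorname{Re}z\le1.
$$
This is a finite exponential sum whose coefficients are step functions supported in $U$, and $F^b=F$. If $\operatorname{Re}z=\theta\in\{a,1\}$, then $r_\theta\,\theta/b=r$. So \eqref{size} and \eqref{power} give
\begin{equation}\label{sizez}
\int|A_{k,Q}^z|^{r_\theta}\,d\mu+\int_{3Q\times(0,\infty)}|\cT A_{k,Q}^z|^{r_\theta}\,d\mu\lesssim|Q|.
\end{equation}

Let $\operatorname{Re}z=1$. Then $\|\cS_s(\one_U\cT A_{k,Q}^z)\|_1\lesssim|Q|$. On $3Q$ this follows from \eqref{local} and \eqref{sizez}. Outside $3Q$ the function vanishes if $k=m$, and Lemma \ref{lem:tail} applies if $k>m$. By \eqref{levels},
\begin{equation}\label{right}
\|\cS_s(\one_U\cT F^z)\|_1\lesssim\sum_k2^{kq}|\Omega_k(h)|\lesssim\|\cM h\|_q^q\lesssim1.
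\end{equation}

Let $\operatorname{Re}z=a$. The function $\cS_{r_a}A_{k,Q}^z$ is supported in $Q$, and its $L^{r_a}$ norm is $\lesssim|Q|^{1/r_a}$. For $\varphi\ge0$, H\"older's inequality on each $Q$ and \eqref{levels} give
$$
\int\varphi\,\cS_{r_a}F^z\lesssim\sum_k2^{kq/q_a}\int_{\Omega_k(h)}\cM_{r_a'}\varphi\lesssim\int(\cM h)^{q/q_a}\cM_{r_a'}\varphi\lesssim\|\varphi\|_{q_a'},
$$
since $r_a'<q_a'$. Hence $\|\cS_{r_a}F^z\|_{q_a}\lesssim1$, and
\begin{equation}\label{left}
\|\cS_{r_a}(\one_U\cT F^z)\|_{q_a,1/a}\lesssim\cN(a).
\end{equation}

Write $b=(1-\eta)a+\eta$ and apply \eqref{lines} at each point. We get $|\one_U\cT F|\le H_0^{1-\eta}H_1^\eta$, where $H_0$ and $H_1$ are the averages of $|\one_U\cT F^z|$ over the two lines. H\"older's inequality, first inside $\cS_r$ and then in Lorentz spaces, gives
$$
\|\cS_r(\one_U\cT F)\|_{q,1/b}\lesssim\|\cS_{r_a}H_0\|_{q_a,1/a}^{1-\eta}\,\|\cS_sH_1\|_1^\eta\lesssim\cN(a)^{1-\eta}.
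$$
The last step uses \eqref{right}, \eqref{left} and Minkowski's inequality, which is available because $L^{q_a,1/a}$ is normable. As $1-\eta=(1-b)/(1-a)$, Step 1 is complete.

\medskip
\noindent\emph{Step 2: the second inequality in \eqref{two}.}
We use a local version of the Fefferman-Stein sharp function. For $x\in Q_0$ let
$$
f^\#(x):=\av{|f|}_{Q_0}+\sup_{x\in P\subseteq Q_0}\av{|f-\av f_P|}_P,
$$
with $P$ dyadic, and let $f^\#=0$ outside $Q_0$. On the half-space it acts slice by slice.

Decompose a bounded function $g$ supported in $Q_0$ as in \eqref{CZ}. Each term satisfies $|\int fd_k|\lesssim2^k\int_{\Omega_k(g)}f^\#$, so $|\int fg|\lesssim\int f^\#\cM g$. Also $f^\#\lesssim\cM(f\one_{Q_0})$. By Lemma \ref{lem:dyadic} $(b)$ and $(c)$, these two facts give
\begin{equation}\label{sharpnorm}
\|\cS_r(\one_U\cT F)\|_{q,u}\sim\|\cS_r((\cT F)^\#)\|_{q,u},\qquad1<q,r,u<\infty,
\end{equation}
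for step functions $F$ supported in $U$. Moreover, for bounded $f$ supported in $Q_0$,
\begin{equation}\label{sharppt}
(\cT f)^\#\lesssim\cM_{\sigma'}f.
\end{equation}
To see this, split $f$ at $3P$. The average of $|\cT(f\one_{3P})|$ on $P$ is controlled by the $L^{\sigma'}$ bound for $\cT$, or by the $L^2$ bound if $\sigma=1$. This also handles $\av{|\cT f|}_{Q_0}$. The oscillation on $P$ of $\cT(f\one_{\R^n\setminus3P})$ is controlled by \eqref{Hx} and H\"older's inequality.

Now write $(q,r)=(q_a,r_a)$. Let $F$ be a finitely valued step function supported in $U$ such that $h:=\cS_rF$ satisfies $\|h\|_q=1$. With $w$ as in \eqref{w}, set
$$
F^z:=\sgn(F)\,|F/w|^{z/a}\,w^{q/q_z},\qquad0\le\operatorname{Re}z\le b,
$$
and $F^z=0$ where $Fw=0$. This is again a finite exponential sum, and $F^a=F$.

Let $\operatorname{Re}z=b$. Then $|F^z|^{r_b}=|F|^rw^{r(\gamma-1)}$, where $\gamma=qr_b/(rq_b)>0$. Comparing a sum with the integral of $\xi^{\gamma-1}$, we find
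$$
\cS_{r_b}F^z(x)^{r_b}=\sum_{Q\ni x,\ c_Q\ne0}c_Q\Big(\sum_{P\supseteq Q}c_P\Big)^{\gamma-1}\le\max(1,1/\gamma)\,h(x)^{r\gamma}.
$$
Thus $\cS_{r_b}F^z\lesssim h^{q/q_b}$ and $\|\cS_{r_b}F^z\|_{q_b}\lesssim1$. By \eqref{sharpnorm},
\begin{equation}\label{right2}
\|\cS_{r_b}((\cT F^z)^\#)\|_{q_b,1/b}\lesssim\cN(b).
\end{equation}

Let $\operatorname{Re}z=0$. Put $\Psi=(\cM(h^q))^{1/\sigma'}$, so that $\Psi=1$ if $\sigma=1$. The weak type $(1,1)$ of $\cM$ gives $\|\Psi\|_{\sigma',\infty}\lesssim1$. We claim that
\begin{equation}\label{left2}
(\cT F^z)^\#(y,t)\lesssim\Psi(x)\qquad\text{for }(y,t)\in W_Q,\ x\in Q.
\end{equation}
If $\sigma=1$, then $|F^z|\le1$ and this is \eqref{sharppt}. If $\sigma>1$, then $|F^z|^{\sigma'}\le w^q$. The function $w_t$ is constant on the dyadic cubes of side $\ell(Q)$, and $w_t\le h$. Therefore $\cM(w_t^q)(y)\lesssim\cM(w_t^q)(x)\le\cM(h^q)(x)$, and \eqref{left2} again follows from \eqref{sharppt}.

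Apply \eqref{lines} with $\theta_0=0$, $\theta_1=b$, $\eta=a/b$ and the seminorm $f\mapsto f^\#(y)$. Let $H$ be the average of $(\cT F^z)^\#$ over the line $\operatorname{Re}z=b$. Since $r\eta=r_b$, \eqref{left2} gives
$$
\cS_r((\cT F)^\#)\lesssim\Psi^{1-\eta}(\cS_{r_b}H)^\eta.
$$
We have $1/q=(1-\eta)/\sigma'+\eta/q_b$ and $a=\eta b$. By \eqref{sharpnorm}, H\"older's inequality in Lorentz spaces, Minkowski's inequality and \eqref{right2},
$$
\|\cS_r(\one_U\cT F)\|_{q,1/a}\lesssim\|\Psi\|_{\sigma',\infty}^{1-\eta}\,\|\cS_{r_b}H\|_{q_b,1/b}^\eta\lesssim\cN(b)^{a/b}.
$$
This proves \eqref{two}.\qed

\subsection{Proof of Theorem \ref{thm:main}, part $(d)$}
The case $q=r$ is clear, and by \eqref{sym} and duality we may assume $q<r$. If $r\le s$, put $p=1$. If $r>s$, define $p>1$ by $s/r+\sigma/p'=1$; the hypothesis $\kappa>1$ then says that $p<q$. In both cases $\cT:T^p_r\to wT^p_r$, by part $(a)$ or part $(c)$. Interpolate with the bound on $T^r_r$, using Lemma \ref{lem:dyadic} $(c)$.\qed

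\section{Counterexamples}\label{sec:ex}

We build operators which take a function spread over whole cubes of a small side $\delta$ and concentrate it on thin subsets of many other such cubes.

Fix $N\ge1$ and let $L_k=\lceil2^{k/\sigma}\rceil$. Put $p_{N+1}=0$ and, for $1\le k\le N$,
$$
p_k=p_{k+1}+L_k,\qquad J_k=\{j\in\mathbb{Z}:p_{k+1}\le j<p_k\}.
$$
For $0\le k\le N$, let $X_k$ be the set of $x\in[0,1)^n$ such that the binary digits of $x_1$ in the places $p_{k+1},\dots,p_N$ vanish. Then $X_0\subset\dots\subset X_N=[0,1)^n$ and $|X_k|=2^{k-N}$. If $\mathbb{E}_j$ denotes averaging over the dyadic cubes of side $2^{-j}$, we have
\begin{equation}\label{EX}
\mathbb{E}_j\one_{X_0}=2^{-k}\one_{X_k},\qquad j\in J_k.
\end{equation}
The sets $Y_k=X_k\setminus X_{k-1}$ are disjoint, and each is a union of dyadic cubes of side $\delta=2^{-p_1}$. Choose $Z_k\subset Y_k$ which fills the proportion $\rho_k=(NL_k)^{-s}$ of each of these cubes. Define
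\begin{equation}\label{TN}
\cT_Nf:=\sum_{k=1}^N\sum_{j\in J_k}\one_{Z_k}\,\mathbb{E}_j(\one_{X_0}f).
\end{equation}

\begin{lemma}\label{lem:kernel}
Uniformly in $N$, the operator $\cT_N$ is bounded on $L^p(\R^n)$ for $1\le p\le\infty$, and its kernel satisfies \eqref{Hy}, \eqref{Hx} and $0\le K(x,y)\lesssim|x-y|^{-n}$.
\end{lemma}

\begin{proof}
Each $j$ occurs at most once in \eqref{TN}. The corresponding kernel $K_j$ takes values in $[0,2^{jn}]$, and it vanishes unless $x$ and $y$ lie in the same dyadic cube of side $2^{-j}$. This gives the size estimate. For $j\in J_k$, the choice of $Z_k$ and \eqref{EX} give
$$
2^{-jn/s'}\|K_j(\cdot,y)\|_s\le\frac1{NL_k},\qquad2^{-jn/\sigma'}\|K_j(x,\cdot)\|_\sigma\le2^{-k/\sigma}\one_{Z_k}(x).
$$
Since $J_k$ has $L_k$ elements and the $Z_k$ are disjoint,
\begin{equation}\label{sums}
\sum_j2^{-jn/s'}\|K_j(\cdot,y)\|_s\le1,\qquad\sum_j2^{-jn/\sigma'}\|K_j(x,\cdot)\|_\sigma\le2.
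\end{equation}
H\"older's inequality and Schur's test now give the $L^p$ bounds.

Let $Q$ be a cube and $y\in Q$. If $C_i(Q)$ meets the support of $K_j(\cdot,y)$, then $3^i\ell(Q)\lesssim2^{-j}$. By H\"older's inequality for sums,
$$
\sum_{i\ge1}|3^iQ|^{1/s'}\|K_j(\cdot,y)\|_{L^s(C_i(Q))}\lesssim2^{-jn/s'}\|K_j(\cdot,y)\|_s.
$$
So \eqref{Hy} follows from \eqref{sums} and the triangle inequality. The proof of \eqref{Hx} is the same.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $1\le q\le r$ and
$$
F(y,t)=(\one_{X_0}-\one_{Y_1})(y)\,\one_{(\delta/2,\delta]}(t).
$$
Then $\cS_rF\sim\one_{X_1}$, so $\|F\|_{T^{q,v}_r}\sim2^{-N/q}$ for every $v$. The set $X_1$ is a union of dyadic cubes $P$ of side $2\delta$, and each $F_t$ has integral zero on each $P$. The part of $F$ above $P$ is therefore $C|P|$ times an atom, and $\|F\|_{\fT^1_r}\lesssim2^{-N}$.

By \eqref{EX}, $(\cT_NF)_t=\sum_kL_k2^{-k}\one_{Z_k}$ for $\delta/2<t\le\delta$. Since $\kappa=s/r+\sigma(1-1/q)$,
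\begin{equation}\label{output}
\cS_r(\cT_NF)\sim\sum_{k=1}^NL_k2^{-k}\rho_k^{1/r}\one_{Y_k}\sim N^{-s/r}\sum_{k=1}^N2^{k(1-\kappa)/\sigma}\,2^{-k/q}\one_{Y_k}.
\end{equation}
Recall that $|Y_k|=2^{k-1-N}$. If $\kappa<1$, the term $k=N$ gives
\begin{equation}\label{blow1}
2^{N/q}\|\cT_NF\|_{wT^q_r}\gtrsim N^{-s/r}2^{N(1-\kappa)/\sigma}\longrightarrow\infty.
\end{equation}
For $q=1$, the condition $\kappa<1$ reads $r>s$. If $\kappa=1$, all $N$ terms contribute equally to the Lorentz norm, and
\begin{equation}\label{blow2}
2^{N/q}\|\cT_NF\|_{T^{q,u}_r}\sim N^{\frac1u-\frac sr},
\end{equation}
which is unbounded when $u<r/s$.

Let $\widetilde\cT_N$ be the operator \eqref{TN} built with $s$ and $\sigma$ exchanged. Translate all the operators $\cT_N$ and $\widetilde\cT_N'$, $N\ge1$, to pairwise disjoint dyadic unit cubes, and let $\cT$ be their sum. For a given $x$ or $y$ only one term contributes to the kernel. Hence \eqref{sums} persists, and Lemma \ref{lem:kernel} holds for $\cT$. Now \eqref{blow1} and \eqref{blow2} prove $(a)$, $(c)$, and the case $q\le r$ of $(b)$.

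Finally let $q\ge r$, and suppose that $\cT:T^{q,v}_r\to wT^q_r$ with $1<v<\infty$. By Lemma \ref{lem:dyadic} $(b)$, $\cT':T^{q',1}_{r'}\to T^{q',v'}_{r'}$. Apply \eqref{blow1} and \eqref{blow2} to $\widetilde\cT_N$ and use \eqref{sym}. We find that $\kappa\ge1$. If $\kappa=1$, we also find that $v'\ge r'/\sigma$, that is, $v\le q/s$. This proves $(d)$ and the rest of $(b)$.\qed

\section{Translation invariant operators}

The substitution $y=x+tz$ gives
\begin{equation}\label{shift}
\cA_rF(x)^r=\int_0^\infty\int_{B(0,1)}|F_t(x+tz)|^r\,\frac{dz\,dt}{t}.
\end{equation}
This way of viewing a conical functional as a vector-valued norm is classical; see \cite{BCP} and, for tent spaces, \cite{RT}. We use the fact that translation invariant operators commute with it.

\subsection{Proof of Theorem \ref{thm:transfer}}
Assume $(b)$, and let $F=\sum f_i\one_{I_i}$ be a step function. Let $\Sigma=B(0,1)\times\bigcup I_i$, and let $c$ be its measure for $dz\,dt/t$. For $\omega=(z,t)\in\Sigma$ put $f_\omega=F_t(\cdot+tz)$, so that $\cT f_\omega=(\cT F_t)(\cdot+tz)$.

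Choose $\omega_1,\omega_2,\dots$ independently in $\Sigma$, according to the normalized measure. By \eqref{shift}, the strong law of large numbers for non-negative variables and Fubini's theorem, almost every choice satisfies
$$
\frac cN\sum_{j=1}^N|f_{\omega_j}|^r\to(\cA_rF)^r,\qquad\frac cN\sum_{j=1}^N|\cT f_{\omega_j}|^r\to(\cA_r(\cT F))^r
$$
almost everywhere in $\R^n$. The sums in the first limit are uniformly bounded and supported in a fixed ball. Apply $(b)$ to $f_{\omega_1},\dots,f_{\omega_N}$ and multiply by $(c/N)^{1/r}$. Fatou's lemma and dominated convergence give $(a)$.

Conversely, assume $(a)$. Given $f_1,\dots,f_N\in L^\infty_c$, let
$$
F^\varepsilon(y,t)=\sum_if_i(y)\one_{(\varepsilon e^i,\varepsilon e^{i+1}]}(t),
$$
and let $\varepsilon\to0$ along a sequence. By Lebesgue's differentiation theorem, $(\cA_rF^\varepsilon)^r$ tends to $|B(0,1)|\sum|f_i|^r$ almost everywhere, with uniformly bounded values and supports. The same theorem, applied to truncations of $|\cT f_i|^r$, gives
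$$
\liminf(\cA_r(\cT F^\varepsilon))^r\ge|B(0,1)|\sum_i|\cT f_i|^r\quad\text{a.e.}
$$
Passing to the limit in $(a)$ gives $(b)$.\qed

\section{Amalgam spaces}

The slice space $(E^q_r)_t$ of \cite[Section 8]{AP} has the norm $\|\av{|f|^r}_{B(\cdot,t)}^{1/r}\|_q$. For $t=1$ it is the Wiener amalgam space $\ell^q(L^r)$. Uniformly in $t$, this norm is comparable to the $T^q_r$ norm of $f(y)\one_{(t/2,t]}(\tau)$.

\begin{corollary}
Let $1<q,r<\infty$ and $t>0$. Every operator in $\cH(s,\sigma)$ is bounded on $(E^q_r)_t$ if and only if the condition in Corollary \ref{cor:range} $(a)$ holds.
\end{corollary}

\begin{proof}
Sufficiency follows from the comparison of norms. For necessity we may take $t=1$, since $\cH(s,\sigma)$ is invariant under dilations. The test function for $\cT_N$ lives at the single scale $\delta$. Dilate each $\cT_N$ so that $\delta$ becomes $1$, and place the resulting operators on disjoint dyadic cubes. By \eqref{blow1} and \eqref{blow2}, their sum is a counterexample when $q\le r$. The case $q>r$ follows by transposition, as the dual of $\ell^q(L^r)$ is $\ell^{q'}(L^{r'})$.
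\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} $(c)$ needs the same operator to act on every slice. In Section \ref{sec:ex}, take $\rho_k=L_k^{-s}$. The $N$ operators $f\mapsto\sum_{j\in J_k}\one_{Z_k}\mathbb{E}_j(\one_{X_0}f)$ then belong to $\cH(s,\sigma)$ with uniform constants. Cut $(\delta/2,\delta]$ into $N$ intervals of equal measure for $dt/t$, and let the $k$-th operator act on the $k$-th interval. The factor $N^{-s/r}$ in \eqref{output} becomes $N^{-1/r}$. So for $s>1$, $\kappa=1$ and $q\le r$, there is no uniform bound from $T^q_r$ to $T^{q,r/s}_r$ for families depending on $t$. This estimate is therefore out of reach of the extrapolation theorem of \cite{MP}, which treats such families and single operators alike.

Two matters are left aside. We have not considered $q<1$, where \cite{AP} uses the H\"older decay of the kernel. And outside the translation invariant case, our necessary and sufficient conditions concern the classes $\cH(s,\sigma)$, not individual operators.

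\end{document}
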